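\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The Veronese Varieties on a General Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset \PP^r$ be a general complex complete intersection whose equations have degree at least $4$. We determine, for all $n\geq 1$ and $d\geq 2$, whether or not $X$ contains a $d$-uple Veronese variety of dimension $n$. This happens exactly when $\PP^r$ contains one and the expected dimension of the family of those on $X$ is non-negative. The same holds for cubic hypersurfaces when $d\geq 5$. For hypersurfaces this replaces Starr's asymptotically sharp bound by the exact one.
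\end{abstract}

\maketitle

\section{Introduction}

In 1936 Morin \cite{Mo} studied the linear spaces lying on a general hypersurface, and in 1948 Predonzan \cite{P} took up the same problem for complete intersections. The answer is now well known (see \cite{DM,W}): apart from the case of a single quadric, a count of parameters decides whether such linear spaces exist.

The next embeddings of $\PP^n$ to consider are those given by the complete systems $|\mathcal O(d)|$, $d\geq 2$. Put $N_j=\binom{n+j}{n}$. A \emph{$d$-uple Veronese $n$-fold} in $\PP^r$, or simply a $V_{n,d}$, is the image of a morphism $\PP^n\to\PP^r$ defined by forms of degree $d$ which span all the forms of that degree. Such varieties exist when $r+1\geq N_d$, and they depend on $(r+1)N_d-(n+1)^2$ parameters. Each of them imposes $N_{kd}$ conditions on forms of degree $k$. So the family of the $V_{n,d}$ on a complete intersection of type $(k_1,\dots,k_c)$ has \emph{expected dimension}
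$$
\delta=(r+1)N_d-(n+1)^2-\sum_{j=1}^c N_{k_jd}.
$$
The problem is whether the necessary conditions $r+1\geq N_d$ and $\delta\geq 0$ are also sufficient for the general complete intersection to contain a $V_{n,d}$.

For $n=1$ this is a question about rational normal curves, on which there is a large literature (see e.g. \cite{CR,Z}). Our interest is in $n\geq 2$, where the problem was studied for hypersurfaces by Starr \cite{St}. He settled it in degrees $k\leq 2$. For $k\geq 3$ he proved \cite[Theorem 1.3]{St} that the general hypersurface contains a $V_{n,d}$ as soon as
\begin{equation}\label{starr}
r+1\geq \frac{N_{kd}}{N_d}+2N_d .
\end{equation}
This is asymptotically sharp as $k\to\infty$ and, as far as we know, it has not been improved.

Starr works with hypersurfaces containing the whole linear span of the Veronese variety, and remarks that one could try to do better without that hypothesis. With it, the problem becomes a case of Fr\"oberg's conjecture, to which he applies Nenashev's extension \cite{N} of a theorem of Hochster and Laksov \cite{HL}. More cases of that conjecture have since been proved by Boij, Dannetun and Lundqvist \cite{BDL}. But even the full conjecture would only replace $2N_d$ by $N_d$ in (\ref{starr}), because the motions of the Veronese variety inside its span are not used.

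Here we use those motions, and show that the two necessary conditions are sufficient for every $n$, every $d\geq 2$ and every type $(k_1,\dots,k_c)$ with all $k_j\geq 4$. For instance, the general quartic in $\PP^8$ contains a finite, non-zero number of Veronese surfaces $V_{2,2}$, whereas (\ref{starr}) asks for $r\geq 19$. We get the same answer for cubic hypersurfaces when $d\geq 5$. For hypersurfaces, this leaves only the cubics with $d=2,3,4$. There we improve (\ref{starr}) but do not reach the expected bound in general.

In Section 2 a tangent space computation reduces the problem to an upper bound for the dimensions of certain catalecticant loci. Section 3 contains the statement of the result (Theorem \ref{main}) and an outline of the argument, which is carried out in Section 4. In Section 5 we give some numerical consequences, and in Section 6 we list what remains open.

\section{Preliminaries}

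We work over $\CC$. Let $S=\CC[x_0,\dots,x_n]$ and $R=\CC[y_0,\dots,y_r]$, with $n\geq1$. Fix $d\geq 2$, put $m=N_d$, and assume $r+1=m+s$ with $s\geq 0$. Let $\nu:R\to S$ be the homomorphism which sends $y_0,\dots,y_{m-1}$ to the monomials of degree $d$ and the other $s$ variables to $0$. Its kernel $I$ is the ideal of a Veronese variety $Y\subset \PP^r$, and $I'=I\cap\CC[y_0,\dots,y_{m-1}]$ is the ideal of $Y$ in its span.

The $V_{n,d}$ in $\PP^r$ form one orbit $\VV$ of $\GL_{r+1}$. It is an open subscheme of the Hilbert scheme (see \cite{St}), smooth of dimension
$$
D=(r+1)m-(n+1)^2=D_0+sm,\qquad\text{where } D_0=m^2-(n+1)^2 .
$$
For $X\subset\PP^r$, let $\VV(X)\subset\VV$ be the subscheme of those contained in $X$.

The pairs consisting of a point of $\VV$ and forms $(F_1,\dots,F_c)\in\bigoplus R_{k_j}$ vanishing on it make up a vector bundle over $\VV$, of total dimension $\delta+\dim\bigoplus R_{k_j}$. Hence, for $X$ general, $\VV(X)$ is empty if $\delta<0$. If the bundle dominates $\bigoplus R_{k_j}$, then $\VV(X)$ is non-empty and, by generic smoothness, smooth of pure dimension $\delta$.

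\medskip
We test dominance on tangent spaces. Fix $k\geq3$ and put $t=kd$. For $\xi\in\Hom(R_1,S_d)$ and $F\in I_k$ set
$$
\xi F=\sum_{i=0}^r\xi(y_i)\,\nu\Big(\frac{\partial F}{\partial y_i}\Big)\in S_t .
$$
We view $\mathfrak{gl}_{n+1}$ as the space of degree preserving derivations $\partial$ of $S$. If $\xi=\partial\circ\nu$, then $\xi F=\partial(\nu F)=0$. So $\xi F$ depends only on the class of $\xi$ in
$$
T=\Hom(R_1,S_d)/\mathfrak{gl}_{n+1}=T_0\oplus S_d^{\,s},\qquad T_0=\End(S_d)/\mathfrak{gl}_{n+1}.
$$
We have $\dim T=D$ and $\dim T_0=D_0$.

For $\lambda\in S_t^*$, let $\Ann(\lambda)$ be the apolar ideal, so that
$$
\Ann(\lambda)_i=\{f\in S_i\mid \lambda(fS_{t-i})=0\}.
$$
Its Hilbert function $h_i=N_i-\dim \Ann(\lambda)_i$ is the rank of the pairing $(f,g)\mapsto\lambda(fg)$ on $S_i\times S_{t-i}$. In particular $h_i=h_{t-i}$.

Let $\rho$ be the rank of the pairing $(\xi,F)\mapsto\lambda(\xi F)$ on $T\times I_k$, and let $\rho_0$ be its rank on $T_0\times I'_k$. Modulo $(y_m,\dots,y_r)^2$, a form in $I_k$ can be written $F=F_0+\sum_{i\geq m}y_iG_i$, with $F_0\in I'_k$ and with arbitrary forms $G_i$ of degree $k-1$ in $y_0,\dots,y_{m-1}$. Then $\xi F=\xi F_0+\sum_{i\geq m}\xi(y_i)\nu(G_i)$, and so
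\begin{equation}\label{rho}
\rho=\rho_0+sh_d .
\end{equation}

By a \emph{stratum} we mean an irreducible component $Z$ of a locally closed subset of $S_t^*$ obtained by prescribing $h_0,\dots,h_t$ and $\rho_0$. There are finitely many strata, and they cover $S_t^*$. The dimension count which follows is of the kind used for linear spaces in \cite{DM}, and for generic forms in \cite{HL,BDL}.

\begin{prop}\label{reduction}
Let $\delta\geq0$. Suppose that, for each $k\in\{k_1,\dots,k_c\}$, every stratum $Z\subset S_t^*$ satisfies
\begin{equation}\label{key}
\frac{\dim Z}{N_t}\leq\frac{\rho}{D}.
\end{equation}
Then the general complete intersection of type $(k_1,\dots,k_c)$ contains a $V_{n,d}$. If $c=1$, it is enough that $\dim Z\leq\rho$ for every stratum.
\end{prop}

\begin{proof}
Put $L=\bigoplus I_{k_j}$. We need the map $\GL_{r+1}\times L\to\bigoplus R_{k_j}$ to be dominant. Its differential at $(1,F)$ is onto if and only if
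$$
T\longrightarrow\bigoplus S_{k_jd},\qquad \xi\longmapsto(\xi F_1,\dots,\xi F_c)
$$
is onto. Let $W$ be the set of pairs $(F,\lambda)$, with $F\in L$ and $0\neq\lambda\in\bigoplus S^*_{k_jd}$, such that $\sum_j\lambda_j(\xi F_j)=0$ for all $\xi\in T$. It suffices to show that $W$ does not dominate $L$.

Let $\lambda$ lie in a product of strata $Z_1\times\cdots\times Z_c$, and let $\bar\rho$ be the largest of the corresponding ranks $\rho$. The fibre of $W$ over $\lambda$ is a subspace of $L$ of codimension at least $\bar\rho$. By (\ref{key}),
$$
\sum_j\dim Z_j\leq\frac{\bar\rho}{D}\sum_jN_{k_jd}\leq\bar\rho .
$$
For $c=1$ the weaker hypothesis gives the same bound. Hence $\dim W\leq\dim L$. Since $\lambda$ can be rescaled, the non-empty fibres of $W\to L$ have positive dimension, and this map is not dominant.
\end{proof}

For a homogeneous ideal $J\subset S$ we will write
$$
\kappa_i=\frac{\dim J_i}{N_i},\qquad \eta_i=1-\kappa_i,\qquad b=\frac{\dim (J^2)_t}{N_t}.
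$$
Recall that a monomial ideal is \emph{strongly stable} if it is closed under replacing a variable in one of its monomials by a variable of smaller index. We refer to \cite{G} for such ideals, for generic initial ideals and for Macaulay's theorem on the growth of Hilbert functions. The next lemma rests on the description of the tangent spaces to catalecticant loci given by Iarrobino and Kanev \cite{IK}.

\begin{lem}\label{tangent}
For each stratum $Z\subset S^*_t$ there is a strongly stable ideal $J$ such that $\eta_i=h_i/N_i$ for $0\leq i\leq t$, and
$$
\dim Z\leq N_t-\dim (J^2)_t=N_t(1-b).
$$
\end{lem}

\begin{proof}
Let $\lambda(u)$ be an arc in $Z$ through a smooth point $\lambda=\lambda(0)$, and let $f\in\Ann(\lambda)_i$, $g\in\Ann(\lambda)_{t-i}$. As $h_i$ is constant on $Z$, we can extend $f$ to $f(u)\in\Ann(\lambda(u))_i$. Differentiating $\lambda(u)(f(u)g)=0$ at $u=0$ gives $\lambda'(0)(fg)=0$. So the tangent space to $Z$ at $\lambda$ annihilates $(\Ann(\lambda)^2)_t$.

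Now take for $J$ a generic initial ideal of $\Ann(\lambda)$. It is strongly stable and has the same Hilbert function, and $J^2$ is contained in the generic initial ideal of $\Ann(\lambda)^2$.
\end{proof}

Whenever a stratum is given, $J$, $\kappa_i$, $\eta_i$ and $b$ will refer to this ideal.

\section{The main theorem}

We keep the notation of Section 2. In particular
$$
n\geq1,\quad d\geq2,\quad m=N_d,\quad t=kd,\quad \delta=(r+1)m-(n+1)^2-\sum_j N_{k_jd}.
$$
We also set
$$
z=\frac{(n+1)N_{t-1}}{N_{t-d}} .
$$

\begin{thm}\label{main}
Let $X\subset\PP^r$ be a general complete intersection of type $(k_1,\dots,k_c)$. Assume either that all $k_j\geq4$, or that $X$ is a cubic hypersurface and $d\geq5$. Then $X$ contains a $V_{n,d}$ if and only if
$$
r+1\geq N_d\qquad\text{and}\qquad\delta\geq0 .
$$
In that case $\VV(X)$ is smooth of pure dimension $\delta$.
\end{thm}

\emph{Sketch of the proof of Theorem \ref{main}.} We have to bound the two sides of (\ref{key}), and we compare both with $\eta_{d+2}$.

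The conormal bundle of $Y$ is generated by sections of degree $d+2$. Together with the irreducibility of the $\GL_{n+1}$-module $S_{d+2}$, this gives $\rho/D\geq\eta_{d+2}$ (Lemmata \ref{trace}, \ref{rank} and \ref{odds}).

By Lemma \ref{tangent}, we then need to know that $J^2$ is at least as dense in degree $t$ as $J$ is in degree $d+2$. We prove this by looking at random monomials, in one way when there are few variables (Lemma \ref{few}) and in another when there are many (Lemma \ref{many}). For $k\geq4$ and $(k,d)\neq(4,2)$ the two ranges miss only three triples $(n,d,k)$, and for those the lower bound on $\rho$ has enough to spare (Proposition \ref{general}).

When $(k,d)=(4,2)$ the degree $d+2$ is half of $t$, and we work mostly in degree $d$ instead (Lemmata \ref{full} and \ref{notfull}). Cubics are treated last (Lemma \ref{cubics}).

\medskip
For the cubics which the theorem leaves out, we will prove the following improvement of (\ref{starr}).

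\begin{prop}\label{weak}
Let $k=3$ and $d\geq2$. Then $z<N_d$, and the general cubic in $\PP^r$ contains a $V_{n,d}$ if $r+1\geq N_d$ and $r+1\geq N_{3d}/N_d+z$.
\end{prop}

\section{Proof of the main theorem}

The first three lemmata give the lower bounds for $\rho$.

\begin{lem}\label{trace}
Let $U$ be a finite dimensional $\GL_{n+1}$-module and $M\subset U\otimes S_j$ a submodule. For every subspace $K\subset S_j$,
$$
\dim\big(M\cap(U\otimes K)\big)\leq\frac{\dim K}{N_j}\dim M .
$$
\end{lem}

\begin{proof}
Choose Hermitian products on $U$ and $S_j$ invariant under the unitary group, and let $\pi_M$, $\pi_K$ be the orthogonal projections. The partial trace of $\pi_M$ over $U$ is an equivariant endomorphism of $S_j$. By Schur's Lemma it is the scalar $\dim M/N_j$. So the right hand side is the trace of $\pi_M(1\otimes\pi_K)\pi_M$. This operator is positive semidefinite and is the identity on $M\cap(U\otimes K)$.
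\end{proof}

In the ring $S\otimes S$ write $\langle f,g\rangle=f\otimes g-g\otimes f$. Let $P\subset S_d\otimes S_2$ be the span of the elements
$$
(f\otimes1)\langle\ell_1,\ell_2\rangle^2,\qquad f\in S_{d-2},\quad \ell_1,\ell_2\in S_1 .
$$
We extend $\xi\in\End(S_d)$ to a map $S_d\otimes S\to S$ by $f\otimes g\mapsto\xi(f)g$. Its value on the element above is
\begin{equation}\label{second}
\xi(\ell_1^2f)\,\ell_2^2-2\,\xi(\ell_1\ell_2f)\,\ell_1\ell_2+\xi(\ell_2^2f)\,\ell_1^2\ \in S_{d+2}.
\end{equation}
This vanishes when $\xi$ is a derivation, so $\xi(P)\subset S_{d+2}$ is defined for $\xi\in T_0$.

\begin{lem}\label{rank}
Let $k\geq3$ and $\xi\in T_0$.

(i) $\xi I'_k\supset\xi(P)\,S_{t-d-2}$.

(ii) If $\xi(P)$ vanishes at $q\in\PP^n$, then $\xi(f)(q)=0$ for all $f\in S_d$ singular at $q$. If $\xi(P)=0$, then $\xi=0$.

(iii) On every stratum, $\rho_0\geq D_0\,\eta_{d+2}$.

(iv) On every stratum, $\rho_0\geq(m-z)\,h_d$.
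\end{lem}

\begin{proof}
(i) For $F\in I'$ put $\nabla F=\sum_i\nu(y_i)\otimes\nu(\partial F/\partial y_i)$, so that $\xi F=\xi(\nabla F)$. Let $M=\nabla I'_k$, a submodule of $S_d\otimes S_{t-d}$. It contains $(1\otimes S_{t-2d})\nabla I'_2$.

Write $[f]$ for the linear form in $y_0,\dots,y_{m-1}$ which maps to $f\in S_d$. For $g_1,g_2\in S_{d-1}$, the quadric $Q=[\ell_1g_1][\ell_2g_2]-[\ell_1g_2][\ell_2g_1]$ is in $I'$, and $\nabla Q=\langle\ell_1,\ell_2\rangle\langle g_1,g_2\rangle$. For $f\in S_{d-2}$ and $g\in S_{d-1}$ we have
$$
(f\otimes g)\langle\ell_1,\ell_2\rangle=(1\otimes\ell_2)\langle\ell_1f,g\rangle-(1\otimes\ell_1)\langle\ell_2f,g\rangle .
$$
Multiplying by $\langle\ell_1,\ell_2\rangle$, we get $(1\otimes S_{d-1})P\subset(1\otimes S_1)\nabla I'_2$. Since $t>2d$, it follows that
\begin{equation}\label{PM}
(1\otimes S_{t-d-2})P\subset M,
\end{equation}
which proves (i).

(ii) Evaluate (\ref{second}) at $q$, taking $\ell_1(q)=0$ and $\ell_2(q)\neq0$. The forms $\ell_1^2f$ span the forms singular at $q$, whence the first assertion. It says that the linear vector field $\xi$ on the span of $Y$ is tangent to $Y$ at the image of $q$. If this holds for every $q$, then $\xi$ is in the Lie algebra of the stabilizer of $Y$ in $\GL_m$, which is $\mathfrak{gl}_{n+1}$.

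(iii) By (ii), $T_0$ is a submodule of $P^*\otimes S_{d+2}$. By (i), if $\lambda(\xi I'_k)=0$ then $\xi\in P^*\otimes\Ann(\lambda)_{d+2}$. Lemma \ref{trace} gives $D_0-\rho_0\leq\kappa_{d+2}D_0$.

(iv) By Pieri's rule, $S_d\otimes S_{t-d}$ is the sum of the irreducible modules with highest weight vectors
$$
(x_0^{d-j}\otimes x_0^{t-d-j})\langle x_0,x_1\rangle^j,\qquad 0\leq j\leq d .
$$
Those with $j\geq2$ are in $M$ by (\ref{PM}), and the sum of the other two is isomorphic to $S_1\otimes S_{t-1}$. So $\dim M\geq(m-z)N_{t-d}$.

We have $\lambda(T_0F)=0$ exactly when $\nabla F\in S_d\otimes\Ann(\lambda)_{t-d}$. Lemma \ref{trace} now gives $\rho_0\geq(h_{t-d}/N_{t-d})\dim M$, and $h_{t-d}=h_d$.
\end{proof}

\begin{lem}\label{odds}
For every homogeneous ideal $J\subset S$, the sequence $\kappa_j/(j\eta_j)\in[0,\infty]$, $j\geq1$, is non-decreasing. In particular, for $e=d+2$,
$$
\eta_d-\eta_e\geq\frac2e\,\kappa_e\eta_e .
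$$
\end{lem}

\begin{proof}
Put $o_j=\kappa_j/\eta_j$. By Macaulay's theorem it is enough to show that $o_j/j$ is non-decreasing for $j\geq i$ when $J$ is generated by a lex segment $K\subsetneq S_i$. We use induction on $n+i$. The case $K=0$, which includes $n=0$, is trivial.

If $K\supset x_0S_{i-1}$, then $J$ agrees in degrees $\geq i$ with $(x_0)+J'S$, where $J'\subset\CC[x_1,\dots,x_n]$ is generated by a proper lex segment of degree $i$. Then $\eta_j=\frac{n}{n+j}\eta'_j$, that is,
$$
\frac{o_j}{j}=\frac1n+\Big(1+\frac jn\Big)\frac{o'_j}{j},
$$
which is non-decreasing.

Otherwise $J=x_0J''$, where $J''\subset S$ is generated by a non-zero proper lex segment of degree $i-1\geq1$. Then $\kappa_j=\frac{j}{n+j}\kappa''_{j-1}$, that is,
$$
\frac{j}{o_j}=n+\frac{j+n}{j-1}\cdot\frac{j-1}{o''_{j-1}},
$$
which is non-increasing.

Finally, $e\kappa_d\eta_e\leq d\kappa_e\eta_d$ gives $\eta_d-\eta_e=\kappa_e\eta_d-\kappa_d\eta_e\geq\frac2e\kappa_e\eta_d$. Hence $\eta_d\geq\eta_e$, and the last assertion follows.
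\end{proof}

Combining (\ref{rho}), Lemma \ref{rank} (iii) and Lemma \ref{odds}, we have on every stratum
\begin{equation}\label{lower}
\frac\rho D\ \geq\ \frac{D_0\eta_e+sm\,\eta_d}{D}\ \geq\ \eta_e+\frac2e\Big(1-\frac{D_0}D\Big)\kappa_e\eta_e,\qquad e=d+2 .
\end{equation}

\medskip
In the next two lemmata we bound the square of a strongly stable ideal from below. Here $e\geq1$ is arbitrary and $t=2e+g$, with $g\geq1$.

\begin{lem}\label{few}
Let $J$ be strongly stable.

(i) If $n\leq2g-1$, then $b\geq\kappa_e$.

(ii) If $(n,e,g)=(4,5,2)$, then $b\geq\kappa_e-\frac1{25}\kappa_e\eta_e$.
\end{lem}

\begin{proof}
For a monomial $\alpha$, let $\alpha^{(i)}$ be its degree in $x_i,\dots,x_n$. A strongly stable ideal which contains $\alpha$ also contains every $\beta$ of the same degree with $\beta^{(i)}\leq\alpha^{(i)}$ for all $i$. We apply this to the strongly stable ideal $J^2$ and to $\alpha^2x_n^g$. For $\beta$ of degree $t$ we get
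\begin{equation}\label{dom}
\alpha\in J_e\ \text{ and }\ \beta^{(i)}\leq2\alpha^{(i)}+g\ \text{ for all } i\quad\Longrightarrow\quad\beta\in J^2 .
\end{equation}

If $\alpha$ is uniformly distributed among the monomials of a given degree, then $\alpha^{(0)},\dots,\alpha^{(n)}$ is a Markov chain. With $v=n-i$, its transition law is
$$
\Pr\big(\alpha^{(i+1)}\leq l\mid\alpha^{(i)}=L\big)=\Phi_v(l,L):=\min\Big\{1,\ \binom{l+v}{v}\Big/\binom{L+v}{v}\Big\}.
$$
We realize it by taking independent uniform variables $U_0,\dots,U_{n-1}\in(0,1)$, and letting $\alpha^{(i+1)}$ be the least $l\geq0$ with $\Phi_v(l,\alpha^{(i)})\geq U_i$. We construct in this way $\alpha$ of degree $e$ and $\beta$ of degree $t$, from the same $U_i$.

(i) Put $G(l)=\binom{2l+g+v}{v}/\binom{l+v}{v}$. Clearing denominators, we find
$$
G(l+1)\leq G(l)\quad\Longleftrightarrow\quad(l+1)(v-2g+1)\leq g(g-1).
$$
So, if $v\leq2g-1$, then $G$ is non-increasing, and for $l\leq L$ and $L'\leq2L+g$ we have
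$$
\Phi_v(2l+g,L')\geq\Phi_v(2l+g,2L+g)\geq\Phi_v(l,L).
$$
Thus the inequality $\beta^{(i)}\leq2\alpha^{(i)}+g$ passes from $i$ to $i+1$ whenever $n-i\leq2g-1$. It holds for $i=0$, hence for all $i$. By (\ref{dom}), $b=\Pr(\beta\in J^2)\geq\Pr(\alpha\in J)=\kappa_e$.

(ii) Now the inequality passes from $i$ to $i+1$ for $i\geq1$. Let $f(l)=\Pr(\alpha\in J\mid\alpha^{(1)}=l)$ for $0\leq l\leq5$, and $f(6)=0$. The function $f$ is non-increasing, since the construction is monotone in $\alpha^{(1)}$. Moreover $\Pr(\beta\in J^2\mid\beta^{(1)}=L')\geq f(l)$ whenever $L'\leq2l+2$.

Put $w_l=f(l)-f(l+1)\geq0$, $p_l=N_l/N_5$ and $q_l=N_{2l+2}/N_{12}$. Then $\sum w_l\leq1$, $\kappa_5=\sum w_lp_l$ and $b\geq\sum w_lq_l$. We have
$$
(p_l)=\tfrac1{126}(1,5,15,35,70,126),\qquad(q_l)=\tfrac1{1820}(15,70,210,495,1001,1820),
$$
so that $q_l\geq p_l-\frac1{25}p_l(1-p_l)$ for each $l$. By concavity, $\sum w_lp_l(1-p_l)\leq\kappa_5(1-\kappa_5)$.
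\end{proof}

\begin{lem}\label{many}
Let $J$ be strongly stable, and suppose that $J_e$ and $J_{t-e}$ have the same codimension. Then
$$
b\geq\kappa_e+\gamma\,\kappa_e\eta_e,\qquad\text{where}\quad\gamma=\frac{n+1}{n+e+1}-\frac{2N_e}{N_{t-e}} .
$$
\end{lem}

\begin{proof}
Choose $p=(p_0,\dots,p_n)$ uniformly in the standard simplex. Given $p$, choose a word of $t$ independent letters, each equal to $x_i$ with probability $p_i$. By Dirichlet's integral, the product of $j$ letters in prescribed positions is a uniformly distributed monomial of degree $j$. Let $\varphi_j(p)$ be the probability, given $p$, that this product is in $J$. Then $\EE\varphi_j=\kappa_j$.

Let $A$ be the event that the product of the first $e$ letters and the product of the last $t-e$ are both in $J$. Let $A'$ be the same event for the reversed word. Either event puts the product of the whole word in $J^2$. Since $J$ is an ideal and $e\leq t-e$, both occur exactly when the product of the first $e$ letters and that of the last $e$ are in $J$. Therefore
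\begin{equation}\label{two}
b\geq\Pr(A\cup A')=2\,\EE(\varphi_e\varphi_{t-e})-\EE(\varphi_e^2).
\end{equation}

We first bound $\EE(\varphi_e\varphi_{t-e})$. Put $P_i=p_i+\dots+p_n$. The ratios $P_{i+1}/P_i$ are independent. A letter can be generated from a uniform $U\in(0,1)$, by giving it the index $\#\{i\geq1\mid U\leq P_i\}$. Increasing one of the ratios can only increase this index. As $J$ is strongly stable, each $\varphi_j$ is thus a non-increasing function of each ratio. By Harris' inequality \cite{Ha}, two bounded non-increasing functions of independent variables have non-negative covariance. So, with $\varepsilon=N_e/N_{t-e}$,
\begin{equation}\label{harris}
\EE(\varphi_e\varphi_{t-e})\geq\kappa_e\kappa_{t-e}=\kappa_e(1-\varepsilon\eta_e).
\end{equation}

To bound $\EE(\varphi_e^2)$, let $\alpha=x_0^{a_0}\cdots x_n^{a_n}$ be the product of the first $e$ letters. For a function $f$ of $\alpha$ put $Bf=\EE(f\mid p)$, a polynomial of degree at most $e$ in $p_1,\dots,p_n$. The adjoint is $B^*\varphi=\EE(\varphi\mid\alpha)$. The eigenvalues of $BB^*$, the Bernstein--Durrmeyer operator, are known \cite{De}, and are found as follows. If $c_1+\dots+c_n=j$, then
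\begin{gather*}
B^*\Big(\prod_{i\geq1} p_i^{c_i}\Big)=\frac{\prod_{i\geq1}(a_i+1)\cdots(a_i+c_i)}{(n+e+1)\cdots(n+e+j)},\\
B\Big(\prod_{i\geq1}a_i(a_i-1)\cdots(a_i-c_i+1)\Big)=e(e-1)\cdots(e-j+1)\prod_{i\geq1} p_i^{c_i}.
\end{gather*}
So, modulo terms of lower degree, $BB^*$ multiplies polynomials of degree $j\leq e$ by
$$
\theta_j=\frac{e(e-1)\cdots(e-j+1)}{(n+e+1)\cdots(n+e+j)} .
$$
Being self-adjoint, $BB^*$ has norm $\theta_1$ on the orthogonal complement of the constants. Hence $\EE(Bf)^2\leq\theta_1\EE f^2$ if $\EE f=0$. Taking for $f$ the characteristic function of $J_e$ minus $\kappa_e$, we get
\begin{equation}\label{var}
\EE(\varphi_e^2)\leq\kappa_e^2+\frac{e}{n+e+1}\,\kappa_e\eta_e .
\end{equation}
Substituting (\ref{harris}) and (\ref{var}) in (\ref{two}) proves the lemma.
\end{proof}

\begin{rem}\label{criterion}
The condition $\gamma\geq0$ can be rewritten as
\begin{equation}\label{star}
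\frac{n+1}{e+1}\prod_{i=2}^g\Big(1+\frac n{e+i}\Big)\geq2,
\end{equation}
and the left hand side increases with $n$. By Lemmata \ref{tangent}, \ref{few} and \ref{many}, if $n\leq2g-1$ or if (\ref{star}) holds, then every stratum satisfies $\dim Z\leq N_t\,\eta_e$.
\end{rem}

We can now deal with all the degrees $k\geq4$, except for one pair $(k,d)$.

\begin{prop}\label{general}
Let $k\geq4$, $(k,d)\neq(4,2)$ and $D\geq N_t$. Then every stratum satisfies (\ref{key}).
\end{prop}

\begin{proof}
Take $e=d+2$ and $g=(k-2)d-4$. Then either $g\geq4$, or $g=2$ and $(k,d)$ is $(5,2)$ or $(4,3)$. By (\ref{lower}) and Remark \ref{criterion}, there is nothing more to prove when $n\leq2g-1$ or (\ref{star}) holds. So assume $n\geq2g$.

Let $g\geq4$. From $g\geq2d-4$ we get $e+2\leq g/2+6\leq2g\leq n$. So the first factor in (\ref{star}) is at least $1$ and the factor with $i=2$ is at least $2$. Hence (\ref{star}) holds.

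Let $g=2$. For $(k,d)=(5,2)$, (\ref{star}) reads $(n+1)(n+6)\geq60$, and holds for $n\geq5$. For $(k,d)=(4,3)$ it reads $(n+1)(n+7)\geq84$, and holds for $n\geq6$. Three cases are left. In each of them $b\geq\kappa_e-C\kappa_e\eta_e$, with $C$ as follows.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|l|}
\hline
(n,d,k)&e&D_0&N_t&C&\text{by}\\
\hline
(4,2,5)&4&200&1001&1/9&\text{Lemma \ref{many}}\\
(4,3,4)&5&1200&1820&1/25&\text{Lemma \ref{few} (ii)}\\
(5,3,4)&5&3100&6188&1/11&\text{Lemma \ref{many}}\\
\hline
\end{array}
$$
Since $D\geq N_t$, we have $1-D_0/D>1/3$ in all three cases. Also $2/e\geq2/5$. So (\ref{lower}) gives
\[
\frac{\dim Z}{N_t}\leq\eta_e+\frac19\kappa_e\eta_e\leq\eta_e+\frac2{15}\kappa_e\eta_e\leq\frac\rho D .\qedhere
\]
\end{proof}

Lemmata \ref{full} and \ref{notfull} concern the case $(k,d)=(4,2)$, and their outcome is Proposition \ref{quartic}. Here $t=8$ and $z=(n+1)(n+7)/7$. We write $h=h_2=h_6$ and $s_0=(N_8-D_0)/m\in\mathbb Q$. Our aim is the inequality
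\begin{equation}\label{aim}
\dim Z\leq\rho_0+s_0h .
\end{equation}

\begin{lem}\label{full}
Let $(k,d)=(4,2)$. Every stratum with $h=m$ satisfies (\ref{aim}).
\end{lem}

\begin{proof}
We must show that $\dim Z+(D_0-\rho_0)\leq N_8$. The left hand side is the dimension of the part over $Z$ of
$$
\{(\xi,\lambda)\in T_0\times S_8^*\mid\lambda(\xi I'_4)=0\}.
$$
Let $\Xi_j=\{\xi\in T_0\mid\dim\xi I'_4=j\}$. The part of the same set over $\Xi_j$ has dimension $\dim\Xi_j+N_8-j$. So it suffices to prove that $\dim\Xi_j\leq j$. This is clear for $j\geq D_0$, and also for $j=0$, since $\Xi_0=\{0\}$ by Lemma \ref{rank}. Assume then that $0<j<D_0$ and $\Xi_j\neq\emptyset$.

As $d=2$, the module $T_0$ is irreducible. Its highest weight vector $\xi_0$ sends $x_n^2$ to $x_0^2$ and the other monomials to $0$. The cone $\Xi_0\cup\dots\cup\Xi_j$ is closed, invariant and non-zero, so it contains $\xi_0$. By (\ref{second}), $\xi_0(P)$ contains $x_0^2\ell^2$ for every linear form $\ell$ in $x_0,\dots,x_{n-1}$. Lemma \ref{rank} (i) then gives
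$$
j\geq N_6-n-1 .
$$
For $n=1,2,3,4$ this bound is $5,25,80,205$, while $D_0=5,27,84,200$. For $n\geq5$ we have $N_6\geq m^2$, so that $N_6-n-1\geq D_0$. Hence $n=2$ or $n=3$.

Let $\xi\in\Xi_j$. If the quartics $\xi(P)$ had only finitely many common zeros, they would contain a regular sequence of length $n$. We would get $j\geq nN_4-\binom n2$, which is $29$ for $n=2$ and $102$ for $n=3$, contradicting $j<D_0$.

So $\xi(P)$ vanishes at some point $q$ of the hyperplane $x_0=0$. For fixed $q$, this imposes at least $m-n-1$ independent linear conditions on $\xi$, by Lemma \ref{rank} (ii). Thus
$$
\dim\Xi_j\leq D_0-(m-n-1)+(n-1).
$$
The right hand side is $25$ for $n=2$ and $80$ for $n=3$, so it is at most $j$.
\end{proof}

\begin{lem}\label{notfull}
Let $(k,d)=(4,2)$. Every stratum with $h<m$ satisfies (\ref{aim}).
\end{lem}

\begin{proof}
If $h=0$ then $Z=\{0\}$, so let $h\geq1$. By Lemma \ref{rank} (iv), it is enough to prove that $\dim Z\leq wh$, where
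$$
w=m-z+s_0=\frac{N_8-Q}{m},\qquad Q=mz-(n+1)^2 .
$$
We have $x_0^2\in J$, and also $x_0x_1\in J$ if $h\leq m-2$. Multiplying these monomials by $J_6$, which has codimension $h$, we obtain the first two of the bounds below. The third is Lemma \ref{many} with $e=2$.
\begin{align*}
\text{(a)}\quad&\dim Z\leq N_8-N_6+h;\\
\text{(b)}\quad&\dim Z\leq N_8-2N_6+N_5+2h,\quad\text{if } h\leq m-2;\\
\text{(c)}\quad&\dim Z\leq\frac{N_8}{m}(1-\gamma\kappa_2)\,h,\quad\text{where }\gamma=\frac{n+1}{n+3}-\frac{2m}{N_6}.
\end{align*}

Case 1: $n\geq6$. Both $\gamma$ and $N_6/(mz)$ increase with $n$, and their values at $n=6$ show that $\gamma>2/3$ and $N_6\geq\frac52mz$. If $\gamma\kappa_2N_8\geq Q$, then (c) suffices. Otherwise, using $Q\leq m(z-1)$,
$$
N_8-wh=\kappa_2N_8+\eta_2Q\leq\Big(\frac1\gamma+1\Big)Q\leq\frac52Q\leq N_6-m,
$$
and (a) suffices.

For the other values of $n$ we use the following table.
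$$
\begin{array}{|c|c|c|c|c|c|}
\hline
n&m&N_8&w\geq&\text{bound (a)}&\text{bound (b)}\\
\hline
1&3&9&2.04&2+h&1+2h\\
2&6&45&5.14&17+h&10+2h\\
3&10&165&12.38&81+h&53+2h\\
4&15&495&26.80&285+h&201+2h\\
5&21&1287&52.71&825+h&615+2h\\
\hline
\end{array}
$$

Case 2: $n=5$. If $h\geq16$, use (a). If $h\leq15$, then $\kappa_2\geq2/7$. Since $\gamma=29/44$, (c) gives $\dim Z\leq50h$.

Case 3: $n=4$. Use (a) for $h=14$ and (b) for $11\leq h\leq13$. If $h\leq10$, then $\kappa_2\geq1/3$. Since $\gamma=4/7$, (c) gives $\dim Z\leq\frac{187}7h<26.8\,h$.

Case 4: $n=3$. Use (a) for $h=8,9$ and (b) for $h=6,7$. For $h=1,\dots,5$, Macaulay's theorem gives $h_3\leq1,2,4,5,7$ respectively, so that $h_3\leq\frac75h$. Lemma \ref{few} (i), with $e=3$ and $g=2$, then gives $\dim Z\leq\frac{165}{20}h_3<12h$.

Case 5: $n\leq2$. Let $\mathfrak p=(x_0,\dots,x_{n-1})$. If $h\leq2$, then $J_2\supset(\mathfrak p^h)_2$, and so $(J^2)_8\supset(\mathfrak p^{2h})_8$. For $h=1,2$ this space has codimension $2,4$ when $n=1$, and $3,10$ when $n=2$. These numbers are at most $wh$, which settles $n=1$.

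For $n=2$, use (a) if $h=5$ and (b) if $h=4$. If $h=3$, then $J_2$ is either $(\mathfrak p^2)_2$ or $x_0S_1$. In the first case $\dim Z\leq10$, as before. In the second, $(J^2)_8\supset x_0S_1J_6$, and $S_1J_6$ has codimension at most $3$ in $S_7$ by Macaulay's theorem. So $\dim Z\leq9+3<3w$.
\end{proof}

\begin{prop}\label{quartic}
Let $(k,d)=(4,2)$ and $D\geq N_8$. Then every stratum satisfies (\ref{key}).
\end{prop}

\begin{proof}
We apply Remark \ref{criterion} with $e=2$ and $g=4$. Since (\ref{star}) holds for $n\geq8$, we get $\dim Z\leq N_8h/m$ for all $n$. The hypothesis says that $s\geq s_0$. By (\ref{rho}) and (\ref{aim}),
\[
\rho=(\rho_0+s_0h)+(s-s_0)h\geq\Big(1+\frac{(s-s_0)m}{N_8}\Big)\dim Z=\frac D{N_8}\dim Z .\qedhere
\]
\end{proof}

It remains to consider cubics.

\begin{lem}\label{cubics}
Let $k=3$.

(i) As a function of $n$, the ratio $z/m$ is decreasing and less than $1$.

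(ii) If $r+1\geq N_{3d}/m+z$, then $\dim Z\leq\rho$ for every stratum.

(iii) If $d\geq5$ and $D\geq N_{3d}$, then $\dim Z\leq\rho$ for every stratum.
\end{lem}

\begin{proof}
(i) The ratio is $1$ for $n=0$. Passing from $n-1$ to $n$ multiplies it by
$$
\frac{(n+1)(n+3d-1)}{(n+d)(n+2d)}<1 .
$$

(ii) Take $e=g=d$ in Remark \ref{criterion}. If $n\geq2d$, then $n\geq e+2$, and so (\ref{star}) holds. Thus, for all $n$, by (\ref{rho}) and Lemma \ref{rank} (iv),
$$
\dim Z\leq\frac{N_{3d}}m\,h_d\leq(r+1-z)h_d\leq\rho .
$$

(iii) Take $e=d+2$ and $g=d-4$. If $n\leq2g-1$ or (\ref{star}) holds, then $\dim Z\leq N_t\eta_e\leq\rho$ by (\ref{lower}). If $d\geq8$ and $n\geq2g$, the first three factors in (\ref{star}) are at least $\frac9{11}$, $\frac53$ and $\frac{21}{13}$, whose product exceeds $2$. For $d=5,6,7$, (\ref{star}) holds for $n\geq15,9,7$ respectively. We are left with:
\begin{itemize}
\item $d=5$ and $2\leq n\leq14$;
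\item $d=6$ and $4\leq n\leq8$;
\item $d=7$ and $n=6$.
\end{itemize}
In these cases we check that $m(m-z)\geq N_{3d}$. As $r+1\geq m$, part (ii) will then apply.

For $n=2$ and $d=5,6,7$ the ratio $z/m$ equals $\frac{360}{1386}$, $\frac{513}{2548}$, $\frac{693}{4320}$. By (i), $z/m<\frac13$ in all the listed cases.

Passing from $n-1$ to $n$ multiplies $m^2/N_{3d}$ by $(n+d)^2/(n(n+3d))$, which is at least $1$ exactly when $n\leq d$. So on an interval of values of $n$ the minimum of $m^2/N_{3d}$ is attained at an end point. For $(n,d)=(2,5)$, $(14,5)$, $(4,6)$, $(8,6)$, $(6,7)$ its values are
$$
\frac{21^2}{136},\quad\frac{11628^2}{77558760},\quad\frac{210^2}{7315},\quad\frac{3003^2}{1562275},\quad\frac{1716^2}{296010},
$$
all greater than $\frac32$. Hence $m(m-z)>\frac23m^2>N_{3d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Proposition \ref{weak}]
We saw in Section 2 that the conditions of the theorem are necessary, and that $\VV(X)$ is smooth of pure dimension $\delta$ if it is non-empty.

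Conversely, let $r+1\geq N_d$ and $\delta\geq0$. Then $D\geq N_{k_jd}$ for each $j$. If all $k_j\geq4$, the hypothesis of Proposition \ref{reduction} holds by Propositions \ref{general} and \ref{quartic}. For a cubic hypersurface with $d\geq5$ it holds by Lemma \ref{cubics} (iii).

Under the assumptions of Proposition \ref{weak}, Lemma \ref{cubics} (ii) gives $\dim Z\leq\rho$ for every stratum. Applied to the dense stratum, this shows that $N_{3d}\leq D$, that is $\delta\geq0$. So Proposition \ref{reduction} applies again. The inequality $z<N_d$ is Lemma \ref{cubics} (i).
\end{proof}

\section{A numerical description of the Main Theorem}

For hypersurfaces, Theorem \ref{main} can be restated as follows.

\begin{prop}
Let $k\geq4$ and $d\geq2$, or $k=3$ and $d\geq5$. The general hypersurface of degree $k$ in $\PP^r$ contains a $V_{n,d}$ if and only if
$$
r\geq r_0=\max\Big\{N_d,\ \Big\lceil\frac{N_{kd}+(n+1)^2}{N_d}\Big\rceil\Big\}-1 .
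$$
\end{prop}

The table gives some values of $r_0$. The number in parentheses is the least $r$ which satisfies (\ref{starr}).
$$
\begin{array}{|c|c|c|c|}
\hline
(n,d)&k=4&k=5&k=6\\
\hline
(2,2)&8\ (19)&12\ (22)&16\ (27)\\
(2,3)&9\ (29)&14\ (33)&19\ (38)\\
(3,2)&18\ (36)&30\ (48)&47\ (65)\\
(3,3)&23\ (62)&41\ (80)&67\ (106)\\
\hline
\end{array}
$$

\begin{rem}\label{finite}
In the first two entries of the column $k=4$ we have $\delta=0$. Hence:
\begin{itemize}
\item the general quartic in $\PP^8$ contains a finite, non-zero number of $V_{2,2}$;
\item the general quartic in $\PP^9$ contains a finite, non-zero number of $V_{2,3}$.
\end{itemize}
In the second example the surfaces span the ambient space. So it cannot be reached by specializing to hypersurfaces which contain their span.
\end{rem}

\section{Further Remarks and Questions}

The first question left open is whether Theorem \ref{main} holds for cubic hypersurfaces when $d=2,3,4$. In these cases $d+2\geq t/2$, so Remark \ref{criterion} does not apply in the degree where the conormal bundle of $Y$ is generated. Proposition \ref{weak} leaves at most $N_d$ values of $r$ undecided for each $n$. The general cubic fourfold, for instance, contains no $V_{2,2}$, as $\delta=-1$. For $V_{3,2}$ and cubics in $\PP^9$ we have $\delta=0$, and our argument does not decide.

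Here are three more questions.

$a)$\ What happens for complete intersections of codimension at least $2$ with some equations of degree $2$ or $3$?

$b)$\ Is $\VV(X)$ irreducible when $\delta>0$? Starr proves connectedness for much larger $r$ in \cite{St}.

$c)$\ When $\delta=0$, how many points does $\VV(X)$ have? We do not know this number for the two quartics of Remark \ref{finite}.

\end{document}
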